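\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Efficient trading with optimally bounded envy\\ on the full preference domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{YZb} show that, with fractional endowments and weak preferences, individual rationality and sd-efficiency are compatible with a bound on envy. Their bound ignores preferences, and it is vacuous for agents who own different objects. We construct a polynomial-time mechanism, also individually rational and sd-efficient, under which one agent's envy of another never exceeds the largest advantage that some agent sees in the latter's endowment. This bound implies theirs, holds for all weighted comparisons at once, and is the best worst-case bound on every preference domain. No balanced trading mechanism attains it. Minimizing envy economy by economy is NP-hard.
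\end{abstract}

\thispagestyle{empty}
\setcounter{page}{0}
\newpage

\section{Introduction}\label{section:intro}

When agents bring unequal endowments to a market, some envy is unavoidable, because the owner of an object that everybody wants cannot be made to share it. A designer who insists on individual rationality and efficiency must therefore ask how much envy has to be tolerated. For the exchange of fractional endowments, \citet{YZa} propose the criterion of \emph{bounded envy}: the envy of agent $i$ towards agent $j$ should not exceed $\sum_o(\w_{j,o}-\w_{i,o})^+$, where $\w_{i,o}$ is the amount of object $o$ that $i$ owns. They attain it with balanced trading mechanisms (BTM) under strict preferences. \citet[Propositions 1 and 2]{YZb} prove that individual rationality, sd-efficiency and bounded envy remain compatible when indifferences are allowed. To our knowledge, this is the strongest bound on the size of envy known for the model.

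The criterion compares endowments object by object, and this can make it very permissive. Suppose that $2r$ objects lie on a line and that all preferences are single-peaked. Agent $i$ owns $1/r$ of each odd-numbered object, and agent $j$ owns $1/r$ of each even-numbered object. Every upper contour set is an interval, so nobody sees an advantage of more than $1/r$ in either endowment. Yet the bound above equals one and excludes nothing. The weakness is not confined to the criterion. Example~\ref{ex:BTM} presents an economy in which all agents prefer $i$'s endowment to $j$'s, but every BTM leaves $i$ with almost the maximal possible envy towards $j$.

This paper finds the optimal bound. Write $p_i(S)$ for the amount of objects from a set $S$ that $i$ receives, and $\U$ for the family consisting of the empty set and the upper contour sets of all agents. Our main result, Proposition~\ref{prop:main}, gives in polynomial time an individually rational and sd-efficient allocation $p$ such that
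\begin{equation}\label{eq:intro}
\alpha p_j(U)-p_i(U)\le \max_{S\in\U}\big[\alpha\w_j(S)-\w_i(S)\big]
\end{equation}
for all agents $i,j$, all upper contour sets $U$ of $i$, and all weights $\alpha\ge0$. We call this property \emph{consensus-bounded envy}. Bounded envy is the weaker statement in which $\alpha=1$ and $S$ ranges over all sets of objects. In the single-peaked example the bound falls from one to at most $1/r$. In any economy, if all agents find $i$'s endowment at least as good as $j$'s, then $i$ does not envy $j$.

The bound is exact. For every endowment matrix, every preference domain, every pair of agents and every weight, no individually rational mechanism has a smaller worst-case envy than ours (Proposition~\ref{prop:optimal}). We also rule out three natural strengthenings. The maximum in \eqref{eq:intro} cannot be restricted to the upper contour sets of $i$ and $j$. Agent $j$ cannot be replaced by the average of a group. Finally, it is NP-hard to minimize envy economy by economy, even when the endowments are free of envy.

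Our method separates what an agent may consume from what she has sold. In a BTM the two amounts are always equal. We instead attach a vector of budgets to each set of sold objects, and we adjust this vector by transfers between pairs of agents. The transfers preserve the order between budget vectors. Hence budgets still grow as more objects are sold, and individual rationality is retained. Since there are exponentially many sets of objects, the trading procedure keeps only a small lottery over them. A final linear program makes the fairness inequalities exact.

In the literature, \citet{Yilmaz} and \citet{AS} reconcile fairness with individual rationality through the absence of justified envy. \citet{AS} show that their notion conflicts with no envy among equally endowed agents, given efficiency and individual rationality. Consensus-bounded envy implies the latter property, so their mechanism does not satisfy it. \citet{EMZ} treat justified envy under cardinal utilities by means of price-dependent incomes, which are conceptually related to our budgets. That trade can create envy in classical exchange economies is known from \citet{FK} and \citet{GS}.

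Our proofs borrow several ideas. Consumption of favorite objects at varying speeds is due to \citet{BM}, and its treatment under indifferences to \citet{KS}. The linear equations behind a trade and the labeling of objects come from \citet{YZa,YZb}, although we rely on linear programming, which \citet{YZb} avoid. The transfers resemble those of \citet{Dalton}. They were suggested by retractions of hypercubes \citep{Bandelt}, and their analysis uses an observation of \citet{CT}. Maintaining a small convex combination and counting steps with monotone labels follows the algorithms for submodular minimization of \citet{Schrijver2000} and, more closely, \citet{Orlin}.

We proceed as follows. Section~\ref{section:model} sets out the model and the new criterion. Section~\ref{section:mechanism} constructs the mechanism, and Section~\ref{section:properties} states its properties. Section~\ref{section:limits} examines stronger requirements. Section~\ref{section:conclusion} concludes. Proofs are collected in the Appendix.

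\section{The fractional endowment exchange model}\label{section:model}

We use the model of \citet{YZb}. An \textbf{economy} $(I,O,\succsim_I,\w)$ has a set $I$ of $n$ agents and a set $O$ of $m$ objects. Each agent $i$ has a complete and transitive preference $\succsim_i$ over $O$ and owns $\w_{i,o}\ge0$ of each object $o$. For $x\in\mathbb{R}^O$ and $S\subseteq O$, let $x(S)=\sum_{o\in S}x_o$. The size of $i$'s endowment is $w_i=\w_i(O)\le1$, and the supply of $o$ is $q_o=\sum_i\w_{i,o}$. We assume $q_o>0$, since objects in zero supply can be deleted. We write $\w(S)=(\w_i(S))_{i\in I}$ and $w=\w(O)$. Inequalities between vectors are componentwise, and $s^+=\max\{s,0\}$.

\paragraph{Allocation} An \textbf{allocation} is a nonnegative matrix $p$ with the same row sums and column sums as $\w$. For a preference $\succsim$, let $\U(\succsim)$ consist of the empty set and the upper contour sets $\{o':o'\succsim o\}$, $o\in O$. Write $x\succsim^{sd}y$ if $x(S)\ge y(S)$ for all $S\in\U(\succsim)$. An allocation $p$ is \textbf{individually rational} (IR) if $p_i\succsim_i^{sd}\w_i$ for all $i$. It is \textbf{sd-efficient} if there is no allocation $p'$ such that $p'_i\succsim_i^{sd}p_i$ for all $i$ and $p'_i(S)>p_i(S)$ for some $i$ and some $S\in\U(\succsim_i)$.

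\paragraph{Envy} For a weight $\alpha\ge0$, the advantage of $j$ over $i$ at $p$, as judged by a preference $\succsim$, is
\[
e^\alpha_{ij}(p,\succsim)=\max_{S\in\U(\succsim)}\big[\alpha p_j(S)-p_i(S)\big]\ \ge 0.
\]
We omit $\alpha$ when it equals one. The \textbf{envy} of $i$ towards $j$ is $e_{ij}(p,\succsim_i)$, and $i$ envies $j$ if this number is positive. Other weights serve to compare agents of different sizes. For instance, $\alpha=w_i/w_j$ measures envy after $j$'s assignment is scaled to the size of $i$'s.

An allocation $p$ satisfies \textbf{equal treatment of equals} (ETE) if agents with the same endowment and preference receive the same assignment. It satisfies \textbf{equal-endowment no envy} (EENE) if there is no envy between agents with the same endowment. It satisfies \textbf{bounded envy} (BE) if, for all $i,j\in I$,
\begin{equation}\label{eq:BE}
e_{ij}(p,\succsim_i)\le\sum_{o\in O}(\w_{j,o}-\w_{i,o})^+=\max_{S\subseteq O}\big[\w_j(S)-\w_i(S)\big].
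\end{equation}

\begin{definition}
An allocation $p$ satisfies \textbf{consensus-bounded envy} (CBE) if, for all $i,j\in I$ and all $\alpha\ge0$,
\[
e^\alpha_{ij}(p,\succsim_i)\le\max_{k\in I}e^\alpha_{ij}(\w,\succsim_k).
\]
\end{definition}

Thus $i$'s envy after trade is at most what some agent would have felt in her place before trade. By \eqref{eq:BE}, CBE implies BE, and hence EENE.

\paragraph{Mechanism} A \textbf{mechanism} selects an allocation in every economy, and it has a property if all of its selections do. Statements about running time concern rational inputs written in binary. We use the standard facts that an optimal vertex of a linear program over a polytope can be found in polynomial time, and that such a vertex has polynomial encoding length \citep{Schrijver1986}.

\section{A trading mechanism with redistribution}\label{section:mechanism}

\subsection{Why balanced trading is not enough}

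Under strict preferences, a BTM proceeds in steps. At each step, every agent with some endowment left demands her favorite remaining object. She receives as much of it as she supplies from her endowment to meet the demands made at that step. The parameters of the mechanism decide how the owners of an object share the demand for it. No choice of parameters achieves CBE.

\begin{example}\label{ex:BTM}
Let $r\ge3$. The objects are $u,a,c,b_1,\dots,b_r$, and the agents are $1,2,k_1,\dots,k_r$, with the following endowments and strict preferences.
\begin{center}
\begin{tabular}{c|l|l}
agent & endowment & preference\\\hline
$1$ & $1/r$ of $a$ and $1-1/r$ of $c$ & $u,a,c,b_1,\dots,b_r$\\
$2$ & $1/r$ of each $b_l$ & $u,a,c,b_1,\dots,b_r$\\
$k_l$ & $1/r$ of $u$ & $a,b_l,c,u$, then the rest
\end{tabular}
\end{center}
Every upper contour set $S$ satisfies $\w_1(S)\ge\w_2(S)$. So CBE requires that $1$ not envy $2$.

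Consider any BTM. While $u$ remains, agents $1$ and $2$ demand it, and each remaining $k_l$ demands $a$ or $b_l$. Indeed, she has received less than $1/r$, and nobody else has demanded $b_l$. Nobody demands $c$ during this time, so $1$ obtains at most $1/r$ of $u$, and $2$ obtains the rest. The envy of $1$ towards $2$ is at least $1-2/r$.
\end{example}

The difficulty is that the set $\{a,b_1,\dots,b_r\}$ sells first. It favors agent $2$, although it is nobody's upper contour set. Part of the proceeds from its sale must be passed on to agent $1$.

\subsection{Budget schedules}

Let $X=\prod_{i\in I}[0,w_i]$. A \textbf{budget schedule} is a map $\Phi:2^O\to X$ such that
\[
E\subseteq E'\implies\Phi(E)\le\Phi(E'),\qquad\text{and}\qquad\sum_{i\in I}\Phi_i(E)=q(E)\text{ for all }E.
\]
We interpret $\Phi_i(E)$ as the amount that $i$ may consume once the objects in $E$ have been sold. Necessarily $\Phi(\emptyset)=0$ and $\Phi(O)=w$. The map $E\mapsto\w(E)$ is a budget schedule, and we now redistribute it.

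A \textbf{reference set} is a finite set $C\subseteq X$ that contains $0$ and $w$ and has the following property:
\begin{equation}\label{eq:reference}
\begin{gathered}
\text{for each $j\in I$ and each $S\in\U(\succsim_j)$, there is $y\in C$}\\
\text{with $y\le\w(S)$ and $y_j=\w_j(S)$.}
\end{gathered}
\end{equation}
The case of main interest is
\[
C^*=\{\w(S):S\in\U(\succsim_k)\text{ for some }k\in I\}.
\]
Given a reference set $C$, define for $i,j\in I$ and $s\in[0,w_j]$
\[
\varphi_{ij}(s)=\min\{y_i:y\in\conv C,\ y_j=s\}.
\]
The graph of $\varphi_{ij}$ is the lower boundary of the convex hull of the points $(y_j,y_i)$, $y\in C$. So $\varphi_{ij}$ is the maximum of at most $|C|$ affine functions, which can be computed in polynomial time. Being convex, nonnegative and zero at zero, it is nondecreasing. Also, $\varphi_{jj}(s)=s$. The set of \textbf{fair budgets} is
\[
L=\{t\in X:t_i\ge\varphi_{ij}(t_j)\text{ for all }i,j\in I\}.
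\]
It is compact and convex, and it contains $\conv C$. Let $\dist(t)=\min_{y\in L}\norm{t-y}_1$.

For $i\ne j$, the \textbf{transfer} $T_{ij}$ moves from $t_j$ to $t_i$ the smallest nonnegative amount after which $t_i\ge\varphi_{ij}(t_j)$ holds. A \textbf{sweep} applies all $n(n-1)$ transfers in a fixed order. In Example~\ref{ex:BTM} with $C=C^*$, we have $\varphi_{12}(s)=s$. Applied to $\w(\{a,b_1,\dots,b_r\})$, the transfer $T_{12}$ replaces the budgets $1/r$ and $1$ of agents $1$ and $2$ by their average.

\begin{lemma}\label{lemma:transfer}
(1) Each transfer maps $X$ into $X$, is nondecreasing, preserves the sum of the coordinates, and fixes every point of $L$.

(2) From any $t\in X$, a sequence of $8n^5$ sweeps leads to a vector $t'$ with $\dist(t')\le\dist(t)/2$.
\end{lemma}

For an integer $\rho\ge1$, let $\Phi^\rho(E)$ be the result of applying $8n^5\rho$ sweeps to $\w(E)$.

\begin{lemma}\label{lemma:schedule}
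The map $\Phi^\rho$ is a budget schedule. It satisfies $\Phi^\rho_j(S)\ge\w_j(S)$ for all $j\in I$ and $S\in\U(\succsim_j)$, and $\dist(\Phi^\rho(E))\le n2^{-\rho}$ for all $E\subseteq O$. Each of its values can be computed in time polynomial in $\rho$ and the encoding length of the economy and $C$.
\end{lemma}

\subsection{Trading on a budget schedule}

Fix a budget schedule $\Phi$. The procedure below maintains a set $R$ of remaining objects. The entries $p_{i,o}$ with $o\notin R$ are final, and $f_i=p_i(O\setminus R)$ is their total for agent $i$. Let $A_i$ be the set of $i$'s favorite objects in $R$.

A \textbf{state} is a pair $(\mu,x)$. Here $\mu$ is a lottery over sets $E$ with $O\setminus R\subseteq E\subseteq O$, and $x\in\mathbb{R}_+^{I\times R}$ lists tentative holdings, with $x_{i,o}=0$ unless $o\in A_i$. We require
\begin{align}
f_i+x_i(R)&=\sum_E\mu_E\,\Phi_i(E)&&\text{for all }i\in I,\label{eq:agents}\\
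\sum_{i\in I}x_{i,o}&=q_o\sum_{E\ni o}\mu_E&&\text{for all }o\in R.\label{eq:objects}
\end{align}
In words, each agent consumes her expected budget, and the consumed fraction of each object is the probability that it has been sold.

\begin{center}
\textbf{Trading on the schedule $\Phi$}
\end{center}

\noindent\textbf{Initialization}: $R=O$, $x=0$, and $\mu_\emptyset=1$.

\noindent\textbf{Step}: The labeling stage is followed by one of the other two stages.
\begin{enumerate}
\item \textbf{Labeling}: Let $N$ be the set of objects in $R$ that are missing from some set in $\supp\mu$. For $a,b\in R$, draw an arrow $a\to b$ if some agent $i$ has $x_{i,a}>0$ and $b\in A_i$. Let $B$ be the set of objects in $R\setminus N$ from which no path leads to $N$.

\item \textbf{Removal} (if $B\ne\emptyset$): For every $o\in B$, set $p_{i,o}=x_{i,o}$ for all $i$, and let $\kappa(o)$ be the number of removal stages so far, including this one. Delete $B$ from $R$ and its columns from $x$. If $R$ is now empty, return $p$ and $\kappa$.

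\item \textbf{Trading} (if $B=\emptyset$): For each $o\in N$, choose a set $E_o$ of least cardinality among the sets in $\supp\mu$ that miss $o$. Consider the polytope of states whose lotteries are supported on
\[
\supp\mu\ \cup\ \{E_o\cup\{o\}:o\in N\}.
\]
Move to a vertex of this polytope that maximizes the volume of trade, that is, the expected value of $q(E)$.
\end{enumerate}

The order of removal certifies efficiency. Given $\kappa:O\to\{1,\dots,m\}$, we say that an allocation $p$ is \textbf{ordered by} $\kappa$ if, whenever $p_{i,o}>0$,
\[
o'\succsim_i o\implies\kappa(o')\le\kappa(o),\qquad\text{and}\qquad o'\succ_i o\implies\kappa(o')<\kappa(o).
\]
For fixed $\kappa$, this condition merely requires certain entries of $p$ to vanish. The next lemma is a form of the acyclicity criterion of \citet{BM} and \citet{KS}.

\begin{lemma}\label{lemma:efficient}
An allocation that is ordered by some $\kappa$ is sd-efficient.
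\end{lemma}

\begin{lemma}\label{lemma:trading}
The procedure stops after at most $m^2(n+m+1)+m$ trading stages and returns an allocation $p$ ordered by $\kappa$. For every $i\in I$ and $U\in\U(\succsim_i)$, there is $t\in\conv\{\Phi(E):E\supseteq U\}$ such that
\begin{equation}\label{eq:snapshot}
p_i(U)=t_i,\qquad\text{and}\qquad p_j(U)\le t_j\text{ for all }j\in I.
\end{equation}
If each value of $\Phi$ can be computed in polynomial time, the procedure runs in polynomial time.
\end{lemma}

\subsection{Definition of the mechanism}

The values of $\Phi^\rho$ are only approximately fair. We therefore use trading to discover the order $\kappa$, and then solve for the allocation.

\begin{center}
\textbf{Redistributive trading with reference set $C$}
\end{center}

\noindent\textbf{Round} $\rho\ge1$: Trade on the schedule $\Phi^\rho$, and let $\kappa$ be the resulting order. Look for an IR allocation $p$, ordered by $\kappa$, such that
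\begin{equation}\label{eq:final}
p_i(U)\ge\varphi_{ij}(p_j(U))\qquad\text{for all }i,j\in I\text{ and }U\in\U(\succsim_i).
\end{equation}
This is a system of linear inequalities. If it has a solution, return one. Otherwise, begin round $\rho+1$.

\begin{lemma}\label{lemma:general}
For every reference set $C$, redistributive trading stops after finitely many rounds. It returns an IR and sd-efficient allocation $p$ such that, for all $i,j\in I$ and $\alpha\ge0$,
\[
e^\alpha_{ij}(p,\succsim_i)\le\max_{y\in C}\,(\alpha y_j-y_i).
\]
Its running time is polynomial in the encoding length of the economy and $C$.
\end{lemma}

The \textbf{redistributive trading mechanism} (RTM) runs this procedure with $C=C^*$, resolving all choices by fixed rules. It then averages the assignments within each group of agents who have the same endowment and preference.

\section{Properties of RTM on the full preference domain}\label{section:properties}

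Our main result replaces BE by CBE in the theorem of \citet{YZb}, with no additional assumption on the economy.

\begin{proposition}\label{prop:main}
On the full preference domain, RTM is IR and sd-efficient, satisfies ETE and CBE, and runs in polynomial time.
\end{proposition}

In particular, if $\w_i\succsim_k^{sd}\alpha\w_j$ for every agent $k$, then $p_i\succsim_i^{sd}\alpha p_j$. So every unanimous comparison of two endowments, at any scale, is respected by the allocation.

To see that the bound is optimal, fix $I$, $O$ and $\w$. Let $\mathcal{D}$ be any nonempty set of preferences over $O$, such as the single-peaked or the dichotomous ones. The worst-case envy of a mechanism $\psi$ on this domain is
\[
W^\alpha_{ij}(\psi,\mathcal{D})=\max_{\succsim_I\in\mathcal{D}^I}e^\alpha_{ij}\big(\psi(\succsim_I),\succsim_i\big).
\]

\begin{proposition}\label{prop:optimal}
For every IR mechanism $\psi$, every $\w$, every $\mathcal{D}$, all $i,j\in I$ and all $\alpha\ge0$,
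\[
W^\alpha_{ij}(\psi,\mathcal{D})\ \ge\ \max_{\succsim\in\mathcal{D}}e^\alpha_{ij}(\w,\succsim)\ =\ W^\alpha_{ij}(\mathrm{RTM},\mathcal{D}).
\]
\end{proposition}

The lower bound is elementary, and it does not use efficiency. The content of the proposition is that one efficient mechanism meets it for all pairs, weights and domains together, without being told the domain. When $\mathcal{D}$ is unrestricted and $\alpha=1$, the optimal value is the bound \eqref{eq:BE}.

Other reference sets give other guarantees. Individual rationality protects $j$'s endowment only as $j$ herself values it. One may therefore wish to bound the envy towards $j$ by the advantage that $j$ sees in her own endowment. This is possible whenever the desired bounds obey the triangle inequality.

\begin{proposition}\label{prop:owner}
Let $D\in\mathbb{R}_+^{I\times I}$ satisfy, for all $i,j,k\in I$,
\[
D_{ii}=0,\qquad D_{ik}\le D_{ij}+D_{jk},\qquad D_{ij}\ge e_{ij}(\w,\succsim_j).
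\]
Then there is an IR and sd-efficient allocation $p$ with $e_{ij}(p,\succsim_i)\le D_{ij}$ for all $i,j\in I$, and it can be found in polynomial time.
\end{proposition}

For example, take $D_{ij}=\max_k e_{kj}(\w,\succsim_j)$ for $i\ne j$. Then an agent who finds every endowment at least as good as her own is envied by nobody. As another example, let $\trianglerighteq$ be a reflexive and transitive relation on agents such that $i\trianglerighteq j$ implies $\w_i\succsim_j^{sd}\w_j$. Setting $D_{ij}=0$ if $i\trianglerighteq j$ and $D_{ij}=1$ otherwise, we obtain an allocation in which $i$ does not envy $j$ whenever $i\trianglerighteq j$.

\section{Stronger fairness requirements}\label{section:limits}

\subsection{Pairs and groups}

CBE consults all agents when it compares $i$ with $j$. The next example, in the spirit of the impossibility result of \citet{AS}, shows that it is not enough to consult $i$ and $j$.

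\begin{example}\label{ex:pair}
Five agents each own one unit of an object.
\begin{center}
\begin{tabular}{c|ccccc}
agent & $1$ & $2$ & $3$ & $4$ & $5$\\\hline
endowment & $b$ & $a$ & $a$ & $u$ & $u$\\
preference & $u,b,a$ & $u,b,a$ & $u,a,b$ & $a,u,b$ & $a,u,b$
\end{tabular}
\end{center}
Take an IR and sd-efficient allocation. Agent $1$ holds no $a$, and agents $3,4,5$ hold no $b$. If $4$ or $5$ held some $u$, then $2$ or $3$ would hold some $a$, and a swap would benefit both parties. So $4$ and $5$ receive all of $a$, and $3$ receives a unit of $u$. If $2$ does not envy $3$, who has the same endowment, then $2$ receives the other unit of $u$. Agent $1$ is left with $b$ and has envy one towards $2$. Yet both of them prefer $1$'s endowment to $2$'s.
\end{example}

Hence the bound $\max\{e_{ij}(\w,\succsim_i),e_{ij}(\w,\succsim_j)\}$ is unattainable. Taking $D_{ij}=e_{ij}(\w,\succsim_j)$ in this economy also shows that Proposition~\ref{prop:owner} needs the triangle inequality.

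Nor does CBE extend to comparisons between an agent and the average member of a group.

\begin{example}\label{ex:group}
Agent $0$ owns a unit of $z$ and has the ranking $u,z,a_1,a_2$. For $l=1,2$, agent $j_l$ owns a unit of $a_l$ and has the ranking $u,a_l,z,a_{3-l}$, while agent $k_l$ owns a unit of $u$ and has the ranking $a_l,u,z,a_{3-l}$. Every upper contour set containing both $a_1$ and $a_2$ contains $z$. So every upper contour set $S$ satisfies
\[
\tfrac12\w_{j_1}(S)+\tfrac12\w_{j_2}(S)-\w_0(S)\le\tfrac12.
\]
IR forces $0$ to keep $z$ and confines $j_l$ and $k_l$ to $\{u,a_l\}$. Sd-efficiency then gives $a_l$ to $k_l$ and a unit of $u$ to $j_l$. At this allocation, the corresponding difference on $0$'s upper contour set $\{u\}$ equals one.
\end{example}

\subsection{Minimizing envy in each economy}

Proposition~\ref{prop:optimal} concerns the worst case on a domain. In a particular economy, less envy may be feasible. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time mechanism minimizes the largest envy among IR and sd-efficient allocations, even up to an additive error below $1/2$.

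\begin{proposition}\label{prop:hard}
Consider economies with strict preferences in which there is no envy at the endowment $\w$. It is NP-hard to distinguish between the following two cases:

(1) some IR and sd-efficient allocation has no envy;

(2) in every IR and sd-efficient allocation, some agent has envy at least $1/2$.
\end{proposition}

\section{Conclusion}\label{section:conclusion}

On any preference domain, individual rationality alone forces a certain amount of worst-case envy between two agents. We have shown that sd-efficiency adds nothing to this amount, provided that the proceeds from selling objects can be redistributed. Our results concern efficiency and envy only. We make no claim about the incentive properties of RTM, or about the bounded invariance and ordinal fairness that \citet{YZb} discuss for particular BTM. We have also not tried to lower the degree of the polynomial running time. It would be interesting to know whether CBE can be achieved in strongly polynomial time.

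\clearpage
\appendix
\section*{Appendix: Proofs}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:transfer}}]
If $n=1$, then $L=X$ and there is nothing to prove. Let $n\ge2$.

(1) Fix $i\ne j$. For $\sigma\ge0$, let
\[
\theta(\sigma)=\max\{s\in[0,w_j]:s+\varphi_{ij}(s)\le\sigma\}.
\]
The function $s+\varphi_{ij}(s)$ is continuous and piecewise linear, vanishes at zero, and has slopes at least one. So $\theta$ is continuous and piecewise linear with slopes in $[0,1]$. Put $\sigma=t_i+t_j$ and $t'=T_{ij}(t)$. Then
\[
t'_j=\min\{t_j,\theta(\sigma)\},\qquad t'_i=\max\{t_i,\sigma-\theta(\sigma)\},
\]
and the amount transferred is $\delta_{ij}(t)=(t_j-\theta(t_i+t_j))^+$. Both $\theta(\sigma)$ and $\sigma-\theta(\sigma)$ are nondecreasing, so $T_{ij}$ is nondecreasing. If $\delta_{ij}(t)>0$, then $\theta(\sigma)<w_j$, and hence $t'_i=\varphi_{ij}(t'_j)\le w_i$. Thus $t'\in X$. By definition, $T_{ij}$ preserves the sum of the coordinates and fixes $L$.

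(2) We begin with three facts.

First, since $\theta$ has slopes in $[0,1]$, we have $|\delta_{ij}(t)-\delta_{ij}(\hat t)|\le\norm{t-\hat t}_\infty$ for all $t,\hat t\in X$.

Second, each transfer $T$ is nonexpansive in the $\ell_1$ norm, by the argument of \citet{CT}. Both $T(t)$ and $T(\hat t)$ lie between $T(t\wedge\hat t)$ and $T(t\vee\hat t)$, whose coordinate sums differ by $\norm{t-\hat t}_1$. As $T$ fixes $L$, it never increases the distance to any given point of $L$.

Third, $L$ is closed under componentwise minima and maxima, because every $\varphi_{ij}$ is nondecreasing. For $j\in I$ and $s\in[0,w_j]$, the vector $v(j,s)=(\varphi_{kj}(s))_{k\in I}$ is the componentwise minimum of the $n$ points of $\conv C$ that attain the minima defining its coordinates. So $v(j,s)\in L$, which gives
\begin{equation}\label{eq:transitive}
\varphi_{ki}(\varphi_{ij}(s))\le\varphi_{kj}(s)\qquad\text{for all }i,j,k\in I.
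\end{equation}

\emph{A sweep that starts far from $L$ makes large transfers.} Let $t\in X$ and $\delta=\max_{i\ne j}\delta_{ij}(t)$. Let $y\in L$ be the componentwise maximum of the vectors $v(j,(t_j-\delta)^+)$, $j\in I$. Then $y_i\ge t_i-\delta$ for all $i$. For $j\ne i$,
\[
\varphi_{ij}((t_j-\delta)^+)\le\varphi_{ij}(t_j-\delta_{ij}(t))\le t_i+\delta_{ij}(t)\le t_i+\delta,
\]
and also $\varphi_{ii}((t_i-\delta)^+)\le t_i+\delta$. Hence $y_i\le t_i+\delta$, and $\dist(t)\le n\delta$.

Now run a sweep from $t$. When it reaches a pair with $\delta_{ij}(t)=\delta$, the current vector differs from $t$, in the $\ell_\infty$ norm, by at most the total amount transferred so far. By the first fact, the amounts transferred during the sweep sum to at least $\delta$. There are fewer than $n^2$ of them. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sweep}
\text{the sum of their squares is at least }\delta^2/n^2\ge\dist(t)^2/n^4.
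\end{equation}

\emph{The squared transfers have a bounded sum.} Start from a vector at distance $d>0$ from $L$, and now let $y$ be a nearest point of $L$. By the second fact, every later vector $t$ satisfies $\norm{t-y}_1\le d$. Write $[s]=\max\{-d,\min\{s,d\}\}$, and define
\[
h_j(s)=\sum_{k\in I}\big[\varphi_{kj}(s)-y_k\big],\qquad\Psi(t)=\sum_{j\in I}\int_{y_j}^{t_j}h_j(s)\,ds.
\]
Since $|h_j|\le nd$, we have $|\Psi|\le nd^2$ throughout. Every term of $h_j$ is nondecreasing, and the term $k=j$ equals $s-y_j$ when $|s-y_j|\le d$. So $h_j$ increases at rate at least one on that range. By \eqref{eq:transitive}, $h_i(\varphi_{ij}(s))\le h_j(s)$.

Suppose that $T_{ij}$ moves an amount $\delta>0$ and takes $t$ to $t'$. Then $t'_i=\varphi_{ij}(t'_j)$, so $h_i(t'_i)\le h_j(t'_j)$, and
\[
\Psi(t)-\Psi(t')=\int_0^\delta\big(h_j(t'_j+s)-h_i(t'_i-s)\big)\,ds\ge\int_0^\delta2s\,ds=\delta^2.
\]
The squares of all amounts ever transferred therefore sum to at most $2nd^2$.

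Finally, suppose that the distance to $L$ exceeds $d/2$ after $8n^5$ sweeps. Then it exceeded $d/2$ at the start of each of them. By \eqref{eq:sweep}, the squared amounts sum to more than $8n^5\cdot d^2/(4n^4)=2nd^2$, a contradiction. The case $d=0$ follows from part (1).
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:schedule}}]
The same sequence of transfers is applied to every $\w(E)$. By Lemma~\ref{lemma:transfer}(1), their composition is nondecreasing and preserves sums, so $\Phi^\rho$ is a budget schedule. Given $j$ and $S\in\U(\succsim_j)$, take $y$ as in \eqref{eq:reference}. The composition fixes $y\in L$, and $y\le\w(S)$. Hence $\Phi^\rho(S)\ge y$, and in particular $\Phi^\rho_j(S)\ge\w_j(S)$. Since $0\in L$, we have $\dist(\w(E))\le n$, and Lemma~\ref{lemma:transfer}(2) gives the bound $n2^{-\rho}$.

Each transfer applies one of polynomially many affine maps, whose coefficients are rationals of polynomial length. Let $Q$ be a common denominator of all these coefficients and of the entries of $\w$, also of polynomial length. After $l$ transfers, every coordinate lies in $[0,1]$ and is an integer multiple of $Q^{-l-1}$. As $l\le8n^7\rho$, the computation takes polynomial time.
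\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:efficient}}]
Let $p$ be ordered by $\kappa$, and let $p'$ be an allocation with $p'_i\succsim_i^{sd}p_i$ for all $i$. Put $K_l=\{o:\kappa(o)\le l\}$ for $l\ge0$. If $i$ holds some object of $K_l$ at $p$, let $S$ be the upper contour set of a worst such object. Then $S\subseteq K_l$, and
\[
p_i(K_l)\le p_i(S)\le p'_i(S)\le p'_i(K_l).
\]
If she holds none, $p_i(K_l)\le p'_i(K_l)$ is trivial. Both sides sum over agents to $q(K_l)$. So $p_i(K_l)=p'_i(K_l)$ for all $i$ and $l$.

Take $U\in\U(\succsim_i)$. We show that $p'_i(U)\le p_i(U)$, which is clear if $p_i(U)=w_i$. Otherwise, let $o$ be a best object outside $U$ that $i$ holds at $p$, and put $l=\kappa(o)-1$. Every object of $U$ is strictly better than $o$, so $U\subseteq K_l$. Every object $o'\notin U$ that $i$ holds satisfies $o\succsim_i o'$, so $\kappa(o')\ge\kappa(o)$. Therefore $p'_i(U)\le p'_i(K_l)=p_i(K_l)=p_i(U)$.
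\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:trading}}]
\emph{The procedure is well defined.} The initial pair is a state, since $\Phi(\emptyset)=0$. At a removal stage, $B$ is disjoint from $N$, so every set in $\supp\mu$ contains $B$. By \eqref{eq:objects}, the objects of $B$ are fully assigned. No arrow leaves $B$, so
\begin{equation}\label{eq:closed}
x_i(B)>0\implies A_i\subseteq B.
\end{equation}
An agent who holds an object of $R\setminus B$ has the new favorite set $A_i\setminus B$, which still contains her holdings in $R\setminus B$. Thus the removal leaves a state.

At a trading stage, the polytope contains the current state. It is defined by nonnegativity and at most $n+m+1$ equations. Hence $|\supp\mu|\le n+m+1$ at all times.

\emph{Each trading stage makes progress.} Let $(\mu',x')$ be the state it selects. We claim that either $\mu'_{E_o}=0$ for some $o\in N$, or the next step is a removal. Suppose that neither holds. Each object of $R\setminus N$ belongs to all the sets allowed in the polytope, and each $o\in N$ is missing from $E_o\in\supp\mu'$. So the next labeling stage finds the same set $N$, and every object of $R$ has a path to $N$, possibly of length zero, along the arrows defined by $x'$.

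For each agent $i$, choose $a_0\in A_i$ and a path $a_0\to\dots\to a_l\in N$, and put $o(i)=a_l$. Let $i_1,\dots,i_l$ be agents who give rise to the successive arrows. With $\mathbf{1}_{i,o}$ denoting a unit matrix, define
\[
\xi^i=\mathbf{1}_{i,a_0}+\sum_{s=1}^l\big(\mathbf{1}_{i_s,a_s}-\mathbf{1}_{i_s,a_{s-1}}\big).
\]
Row $i$ and column $o(i)$ of $\xi^i$ each sum to one, and all other rows and columns sum to zero. Its nonzero entries pair agents with favorite objects, and it is negative only where $x'$ is positive.

For $i\in I$ and $o\in N$, put
\[
\lambda_{i,o}=\frac{\Phi_i(E_o\cup\{o\})-\Phi_i(E_o)}{q_o}.
\]
Since $\Phi$ is a budget schedule, $\lambda_{i,o}\ge0$ and $\sum_i\lambda_{i,o}=1$. Consider the equations of \citet{YZa},
\[
z_i=\sum_{o\in N}\lambda_{i,o}z_o\quad(i\in I),\qquad z_o=\sum_{i:\,o(i)=o}z_i\quad(o\in N).
\]
Eliminating the $z_i$ gives a fixed-point equation for a column-stochastic matrix. So there is a nonnegative solution with $\sum_{o\in N}z_o=1$.

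For each $o\in N$, move probability $\varepsilon z_o/q_o$ from $E_o$ to $E_o\cup\{o\}$, and add $\varepsilon\sum_iz_i\xi^i$ to $x'$. Both sides of \eqref{eq:agents} rise by $\varepsilon z_i$. Both sides of \eqref{eq:objects} rise by $\varepsilon z_o$ if $o\in N$, and are unchanged otherwise. For small $\varepsilon>0$, all entries remain nonnegative. We have found a point of the polytope whose volume of trade is larger by $\varepsilon$. This contradiction proves the claim.

\emph{Number of stages.} Once an object belongs to all sets in $\supp\mu$, it does so forever. For any other object $o$, let $\ell(o)\in\{0,\dots,m-1\}$ be the least cardinality of a set in $\supp\mu$ that misses $o$. A set that enters the support has the form $E_{o'}\cup\{o'\}$. If it misses $o$, then so does $E_{o'}$, and its cardinality is therefore at least $\ell(o)+1$.

It follows that $\ell(o)$ never falls, and that no set of cardinality $\ell(o)$ missing $o$ enters the support. There are at most $n+m+1$ such sets, and one of them disappears whenever $\mu'_{E_o}=0$. This event thus occurs at most $m(n+m+1)$ times for each $o$. By the claim, every other trading stage is followed by a removal, and there are at most $m$ removals. This gives the stated bound.

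\emph{The outcome.} At termination, all objects are fully assigned and $\mu_O=1$. By \eqref{eq:agents}, $p_i(O)=\Phi_i(O)=w_i$, so $p$ is an allocation. Suppose that $p_{i,o}>0$. When $o$ is removed, $o\in A_i\subseteq B$ by \eqref{eq:closed}. Objects that $i$ strictly prefers to $o$ were removed earlier. Those indifferent to $o$ were removed earlier or lie in $A_i$. So $p$ is ordered by $\kappa$.

Fix $i$ and $U\in\U(\succsim_i)$. If $U$ is empty, take $t=\Phi(\emptyset)$. Otherwise, consider the state at the start of the removal stage in which the last objects of $U$ are removed, and put $t=\sum_E\mu_E\Phi(E)$. Every set in $\supp\mu$ contains $(O\setminus R)\cup B$, which contains $U$. By \eqref{eq:agents}, every agent $j$ satisfies
\[
p_j(U)\le f_j+x_j(B)\le t_j.
\]
Up to and including this stage, $R$ has always met $U$, so $A_i$ has always been contained in $U$. Hence all of $i$'s final holdings so far lie in $U$. Her tentative holdings lie in $U\cap R\subseteq B$ and now become final. Therefore $p_i(U)=f_i+x_i(R)=t_i$.

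\emph{Running time.} Each trading stage solves a linear program of polynomial dimension. Its coefficients are $0$, $\pm1$, supplies and their sums, and values of $\Phi$, so their lengths are bounded by a fixed polynomial. The only numbers inherited from earlier stages are the $f_i$ on the right-hand side. By Cramer's rule, a vertex has a common denominator equal to that of $f$ times an integer whose length is bounded by a fixed polynomial. The vector $f$ changes at most $m$ times, each time by adding entries of the most recent vertex. All these numbers lie in $[0,1]$, so their lengths remain polynomial.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:general}}]
Write each $\varphi_{ij}$ as the maximum of its affine pieces $s\mapsto\gamma s-\beta$, where $\gamma\ge0$. For $\kappa:O\to\{1,\dots,m\}$, let $P(\kappa)$ be the linear program that minimizes $\varepsilon\ge0$ over IR allocations $p$ ordered by $\kappa$, subject to
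\[
\gamma p_j(U)-\beta-p_i(U)\le(1+\gamma)\varepsilon
\]
for all $i,j\in I$, all $U\in\U(\succsim_i)$ and all pieces of $\varphi_{ij}$. A round succeeds exactly when the program for its order has value zero.

Let $p$ and $\kappa$ be the outcome of trading on $\Phi^\rho$, and put $\eta=n2^{-\rho}$. Fix $i$ and $U\in\U(\succsim_i)$, and take $t$ as in \eqref{eq:snapshot}. The monotonicity of $\Phi^\rho$ and Lemma~\ref{lemma:schedule} give
\[
p_i(U)=t_i\ge\Phi^\rho_i(U)\ge\w_i(U),
\]
so $p$ is IR. Since $L$ is convex, so is the function $\dist$. By Lemma~\ref{lemma:schedule}, there is thus $y\in L$ with $\norm{t-y}_1\le\eta$. For every $j$ and every piece of $\varphi_{ij}$,
\[
\gamma p_j(U)-\beta-p_i(U)\le\gamma t_j-\beta-t_i\le\gamma y_j-\beta-y_i+(1+\gamma)\eta\le(1+\gamma)\eta.
\]
Hence $P(\kappa)$ is feasible and has value at most $\eta$.

There are finitely many programs $P(\kappa)$. So there is $\varepsilon^*>0$ such that no feasible one has a value in $(0,\varepsilon^*)$. The procedure stops at the latest in the first round with $n2^{-\rho}<\varepsilon^*$. For rational data, all these programs arise from one program of polynomial encoding length by setting variables to zero. Their optimal values therefore have a uniformly polynomial encoding length, and we can take $\log(1/\varepsilon^*)$ to be polynomial. The number of rounds is then polynomial, and each round takes polynomial time by Lemmas~\ref{lemma:schedule} and~\ref{lemma:trading}.

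Now let $p$ be the returned allocation. It is IR, and it is sd-efficient by Lemma~\ref{lemma:efficient}. Given $i,j$ and $U\in\U(\succsim_i)$, condition \eqref{eq:final} provides $y\in\conv C$ with $y_j=p_j(U)$ and $y_i\le p_i(U)$. For every $\alpha\ge0$, it follows that
\[
\alpha p_j(U)-p_i(U)\le\alpha y_j-y_i\le\max_{y'\in C}\,(\alpha y'_j-y'_i).\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:main}}]
The set $C^*$ contains $\w(\emptyset)=0$ and $\w(O)=w$, and it satisfies \eqref{eq:reference} with $y=\w(S)$. It has at most $nm+1$ elements. Moreover,
\[
\max_{y\in C^*}\,(\alpha y_j-y_i)=\max_{k\in I}e^\alpha_{ij}(\w,\succsim_k).
\]
By Lemma~\ref{lemma:general}, redistributive trading returns in polynomial time an IR allocation that satisfies CBE and is ordered by some $\kappa$. The allocations with these three properties, for this $\kappa$, form a convex set. This set is invariant under permutations of agents with the same endowment and preference. So it contains the averaged allocation, which satisfies ETE and is sd-efficient by Lemma~\ref{lemma:efficient}.
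\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:optimal}}]
Let all agents have the same preference $\succsim\in\mathcal{D}$, and let $p$ be IR. For $S\in\U(\succsim)$, we have $p_k(S)\ge\w_k(S)$ for every $k$, and both sides sum over $k$ to $q(S)$. So all these inequalities are equalities, and $e^\alpha_{ij}(p,\succsim)=e^\alpha_{ij}(\w,\succsim)$. This proves the lower bound for every IR mechanism, including RTM. The matching upper bound for RTM follows from CBE, since every agent's preference belongs to $\mathcal{D}$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:owner}}]
For $k\in I$ and $S\in\U(\succsim_k)$, define $y^{k,S}$ by
\[
y^{k,S}_i=(\w_k(S)-D_{ik})^+.
\]
Let $C$ consist of these vectors together with $0$ and $w$. Since $D_{ik}\ge\w_k(S)-\w_i(S)$, we have $0\le y^{k,S}\le\w(S)$. Since $D_{kk}=0$, we have $y^{k,S}_k=\w_k(S)$. So $C$ is a reference set. The triangle inequality gives
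\[
y^{k,S}_j-y^{k,S}_i\le(D_{ik}-D_{jk})^+\le D_{ij}.
\]
Also $w_j-w_i\le D_{ij}$, because $O\in\U(\succsim_j)$. Lemma~\ref{lemma:general} with $\alpha=1$ completes the proof.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:hard}}]
\citet{SS} prove that the following problem is NP-complete. We are given a set $J$ of agents with strict preferences over a set $H$ of $|J|$ objects, together with $j^*\in J$ and $h^*\in H$. The question is whether serial dictatorship assigns $h^*$ to $j^*$ for some order of the agents. The outcomes of serial dictatorships are exactly the Pareto efficient matchings \citep{AbdSon}.

We build an economy with the agents in $J$, called buyers, a seller for each $h\in H$, and an agent $0$. The objects are those in $H$, two objects $z$ and $z'$, and a private object $g_i$ for each agent $i$. Each agent $i$ owns $1/2$ of $g_i$ and $1/2$ of one further object. She ranks the objects listed below above all others, and unspecified comparisons are strict and arbitrary.
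\begin{center}
\begin{tabular}{l|c|l}
agent $i$ & further object & list\\\hline
buyer & $z$ & $g_i$, then $H$ in her given order, then $z$\\
seller of $h$ & $h$ & $g_i$, then $z$, then $h$\\
$0$ & $z'$ & $g_0$, then $g_{j^*}$, then $H\setminus\{h^*\}$, then $z'$
\end{tabular}
\end{center}
In an IR allocation, every agent keeps her private object and holds only listed objects. Only agent $0$ lists $z'$, so she keeps her whole endowment.

We claim that an IR allocation $p$ has no envy if $j^*$ holds nothing from $H\setminus\{h^*\}$. Let $U$ be a nonempty upper contour set of an agent $i$. If $U$ contains her whole list, then $p_i(U)=1$. Otherwise $U$ is contained in her list, and $p_i(U)\ge1/2$. Every other agent $k$ then has $p_k(U)\le1/2$, because $g_k\notin U$, except possibly when $i=0$ and $k=j^*$. In that case, the other half of $j^*$'s assignment lies in $\{h^*,z\}$, which is disjoint from $U$. This proves the claim. In particular, there is no envy at $\w$.

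Suppose that some serial dictatorship assigns $h^*$ to $j^*$. Give each buyer $1/2$ of the object that she picks, give each seller $1/2$ of $z$, and leave the other holdings as in $\w$. This allocation is IR, and it has no envy by the claim. It is ordered by the function $\kappa$ that puts the private objects first, then $z$, then $H$ in the order of picking, and finally $z'$. By Lemma~\ref{lemma:efficient}, case (1) holds.

Suppose that no serial dictatorship assigns $h^*$ to $j^*$, and let $p$ be IR and sd-efficient. If a buyer held some $z$, then some seller would hold part of her own object from $H$, and a swap would benefit both. So the buyers share $H$, and $(2p_{j,h})_{j\in J,h\in H}$ is doubly stochastic. By the Birkhoff--von Neumann theorem, this matrix is a lottery over matchings. Each matching in its support is Pareto efficient, since replacing it by a Pareto improvement would otherwise improve $p$. Hence $p_{j^*,h^*}=0$. For agent $0$'s upper contour set $U=\{g_0,g_{j^*}\}\cup(H\setminus\{h^*\})$, we obtain $p_{j^*}(U)=1$ and $p_0(U)=1/2$. So case (2) holds.
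\end{proof}

\end{document}
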